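\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Res{{\rm Res}}
\def\Ind{{\rm Ind}}
\def\Ten{{\rm Ten}}
\def\Hom{{\rm Hom}}
\def\F{\mathcal{F}}
\def\Cl{\mathscr{C}}
\def\Z{\mathbb{Z}}

\begin{document}

\begin{frontmatter}

\title{A short construction of fusion-stable endosplit $p$-permutation resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{F}$ be a saturated fusion system over a finite $p$-group. Huang proved that an indecomposable capped endopermutation module whose Dade class is a combination of relative syzygies is $\mathcal{F}$-stable exactly when it admits an $\mathcal{F}$-stable endosplit $p$-permutation resolution. We give a short proof. One induction over the classes of subgroups expresses the Dade class through relative syzygies of $\mathcal{F}$-stable sets. The resolution is then cut out of a tensor product of two-term complexes, each of which is invariant under $\mathcal{F}$. The argument is the same for all primes, and uses neither Borel--Smith functions nor the Brauer construction.
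\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s1}

We fix a prime $p$ and an arbitrary field $k$ of characteristic $p$. For a finite $p$-group $P$ and a nonempty finite $P$-set $S$, the {\it relative syzygy} $\Omega_S(k)$ is the kernel of the augmentation $kS\to k$. Alperin \cite{Alp01} showed that it is an endopermutation $kP$-module, which is capped when $S^P=\varnothing$. The classes of these capped modules generate a subgroup $D_k^\Omega(P)$ of the Dade group $D_k(P)$. Our terminology for fusion systems is that of \cite{AKO}. The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}[Huang {\cite[Theorem 1.1]{Huang}}]\label{theo:main}
Let $\F$ be a fusion system over a finite $p$-group $P$, and let $V$ be an indecomposable capped endopermutation $kP$-module whose class lies in $D_k^\Omega(P)$. Consider the conditions
\begin{enumerate}
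\item[{\rm (i)}] $V$ admits an $\F$-stable endosplit $p$-permutation resolution;
\item[{\rm (ii)}] $V$ is $\F$-stable.
\end{enumerate}
Then {\rm (i)} implies {\rm (ii)}, and the two are equivalent when $\F$ is saturated.
\end{theorem}

To our knowledge, the proof in \cite{Huang} is the only earlier one for general $P$. It first lifts $[V]$ to an $\F$-stable superclass function, using the Bouc--Yal\c{c}\i n description of $D_k^\Omega(P)$ as the group of superclass functions modulo Borel--Smith functions \cite{BY07}. The lifting is done over $\Z_{(p)}$ by an exactness result of Reeh and Yal\c{c}\i n \cite{RY18}, and over $\Z[1/p]$ by an explicit projection, with separate arguments for $p=2$ and for odd $p$. The restrictions of the resulting complex are then compared through their Brauer constructions, by Miller's theorem on homological marks \cite{Miller}. We use none of these tools, and deduce Theorem \ref{theo:main} directly from the next statement.

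\begin{theorem}\label{theo:sets}
Let $\F$ be a saturated fusion system over a finite $p$-group $P$. Every $\F$-stable element of $D_k^\Omega(P)$ is an integral combination of classes $[\Omega_S(k)]$, where the $S$ are nonempty $\F$-stable finite $P$-sets with $S^P=\varnothing$.
\end{theorem}

Two observations account for the simplification. First, the failure of a lift to be stable can be induced up to $P$ and used to correct that same lift, so there is no need to know the relations among relative syzygies. Second, if $S$ is an $\F$-stable set, then the complex $kS\to k$ is invariant under $\F$ up to isomorphism, so no invariants of complexes are needed.

Section \ref{s2} states the three published results that we quote: the correspondence between the summands of an endosplit resolution and those of its homology, Bouc's homomorphism from superclass functions to the Dade group, and the existence of a characteristic biset. All three also underlie \cite{Huang}, the last two through \cite{BY07} and \cite{RY18}. Both theorems are proved in Section \ref{s3}.

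Several ideas are borrowed. From \cite{Huang} we take the plan of finding a stable lift, the use of B\'ezout's identity for a power of $p$ and an integer prime to $p$, and the treatment of two-term complexes and of contractible summands. Cutting the resolution out of a larger invariant complex is Linckelmann's method for abelian $P$; see \cite[Theorem 7.11.9]{Lin18b} and \cite[\S4]{Huang}. Our larger complex is an analogue for fusion systems of Miller's chain tensors of relative syzygies \cite[\S3]{Miller}. Achieving stability one class of subgroups at a time is familiar, for $P$-sets, from \cite[\S5]{BLO}.

\section{Preliminaries}\label{s2}

From now on $\F$ is a fusion system over a finite $p$-group $P$. Sets with a group action are finite, modules are finitely generated, complexes are bounded, and $\otimes$ means $\otimes_k$. We write $R^x=x^{-1}Rx$, and similarly for elements. If $X$ is a $P$-set, a $kP$-module or a complex of $kP$-modules, then ${}_\varphi X$ is its restriction along a homomorphism $\varphi:Q\to P$.

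\subsection{Endosplit resolutions and stability}

A $kP$-module $M$ is an {\it endopermutation module} if $M\otimes M^*$ is a permutation module. It is {\it capped} if some indecomposable direct summand has vertex $P$; this summand, the {\it cap}, is unique up to isomorphism. Two capped endopermutation modules have the same class in $D_k(P)$ precisely when their caps are isomorphic. Sums and negatives in $D_k(P)$ are given by tensor products and duals, and restriction along an injective $\varphi:Q\to P$ gives a homomorphism $\varphi^*:D_k(P)\to D_k(Q)$. For these facts see \cite{Th07}.

\begin{definition}[{\cite[\S7]{Rickard}}]
A complex $X$ of $p$-permutation $kP$-modules is an {\it endosplit $p$-permutation resolution} of $M$ if $H_0(X)\cong M$, $H_i(X)=0$ for $i\neq0$, and $X\otimes X^*$ is split as a complex of $kP$-modules. We say {\it endosplit resolution} for short.
\end{definition}

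Since $P$ is a $p$-group, the terms of $X$ are permutation modules. The class of split complexes is closed under tensor products, duals, restrictions and direct summands. Hence, by the K\"unneth formula, these operations turn endosplit resolutions into endosplit resolutions of the corresponding modules.

\begin{proposition}[{\cite[7.11.2]{Lin18b}}]\label{prop:summands}
Let $X$ be an endosplit resolution of a $kP$-module $M$. Then $H_0$ induces a vertex-preserving bijection from the isomorphism classes of noncontractible indecomposable direct summands of $X$ to the isomorphism classes of indecomposable direct summands of $M$.
\end{proposition}

\begin{definition}[{cf. \cite[Definitions 9.9.1, 9.9.2]{Lin18b}}]
Each of the following conditions is required for all $Q\leq P$ and all $\varphi\in\Hom_\F(Q,P)$. An endopermutation $kP$-module or an endosplit resolution $X$ is {\it $\F$-stable} if $\Res_Q^P(X)$ and ${}_\varphi X$ have the same indecomposable direct summands with vertex $Q$, up to isomorphism and ignoring multiplicities. A $P$-set $S$ is {\it $\F$-stable} if ${}_\varphi S\cong\Res_Q^P(S)$. An element $d\in D_k(P)$ is {\it $\F$-stable} if $\varphi^*d=\Res_Q^Pd$.
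\end{definition}

In particular, the class of an $\F$-stable capped endopermutation module is $\F$-stable.

\subsection{Superclass functions and characteristic bisets}

Let $C(P)$ be the group of {\it superclass functions}, that is, of conjugation-invariant functions from the set of subgroups of $P$ to $\Z$. A $P$-set $S$ defines $\omega_S\in C(P)$, where $\omega_S(R)$ is $1$ if $S^R\neq\varnothing$ and $0$ otherwise. For an injective $\varphi:Q\to P$ and $f\in C(P)$, put $(\varphi^*f)(R)=f(\varphi(R))$; if $\varphi$ is an inclusion, this is $\Res_Q^Pf$. For $Q\leq P$ and $h\in C(Q)$, put
\begin{equation}\label{eq:ind}
 (\Ind_Q^Ph)(R)=\sum_{RxQ\in R\backslash P/Q}h(Q\cap R^x).
\end{equation}

\begin{proposition}[Bouc {\cite[Theorem 1.7]{Bouc04}}]\label{prop:Bouc}
There are surjective homomorphisms $\Psi_P:C(P)\to D_k^\Omega(P)$, one for each finite $p$-group $P$, such that for every nonempty $P$-set $S$,
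$$
 \Psi_P(\omega_S)=
 \begin{cases}
 [\Omega_S(k)]&\text{if }S^P=\varnothing,\\
 0&\text{otherwise}.
 \end{cases}
$$
They form a morphism of biset functors. In particular, $\Psi_Q\circ\varphi^*=\varphi^*\circ\Psi_P$ for injective $\varphi:Q\to P$, and $\Psi_P\circ\Ind_Q^P=\Ten_Q^P\circ\Psi_Q$ for $Q\leq P$, where $\Ten_Q^P$ is the homomorphism of Dade groups given by tensor induction.
\end{proposition}

For $Q\leq P$ and an injective $\varphi:Q\to P$, let $P\times_\varphi P$ be the $(P,P)$-biset of symbols $[x,y]$ with $x,y\in P$, subject to $[xq,y]=[x,\varphi(q)y]$ for $q\in Q$. Saturation enters only through the following result, which provides the {\it characteristic bisets} proposed by Linckelmann and Webb.

\begin{proposition}[Broto--Levi--Oliver {\cite[Proposition 5.5]{BLO}}]\label{prop:BLO}
If $\F$ is saturated, then there is a finite family of morphisms $\varphi_j:Q_j\to P$ in $\F$ such that the biset $U=\coprod_jP\times_{\varphi_j}P$ has the following properties.
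\begin{enumerate}
\item[{\rm (i)}] For all $R\leq P$ and $\psi\in\Hom_\F(R,P)$, there is a bijection $\theta:U\to U$ with $\theta(ruz)=\psi(r)\theta(u)z$ for $r\in R$, $u\in U$ and $z\in P$.
\item[{\rm (ii)}] The integer $|U/P|=\sum_j|P:Q_j|$ is prime to $p$.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem \ref{theo:main}}\label{s3}

In \S\ref{s3.1} and \S\ref{s3.2} we assume that $\F$ is saturated, and fix $U$ as in Proposition \ref{prop:BLO}. Let $\Cl_1,\dots,\Cl_n$ be the $\F$-isomorphism classes of subgroups of $P$, with representatives $R_i\in\Cl_i$, numbered so that $|R_1|\leq\dots\leq|R_n|$. Thus $R_n=P$. Let $C(\F)\leq C(P)$ consist of the functions that are constant on each $\Cl_i$.

\subsection{Fusion-stable sets}\label{s3.1}

The right action of $P$ on $U$ is free, and $[x,y]P\mapsto xQ_j$ identifies the $P$-set $U/P$ with $\coprod_jP/Q_j$. So if $u=[x,y]$ lies in the $j$-th component of $U$, then a subgroup $R$ fixes $uP$ exactly when $R^x\leq Q_j$. In that case $ru=u\,\varphi_j(r^x)^y$ for $r\in R$, and therefore
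\begin{equation}\label{eq:Ru}
 Ru=uR_u,\qquad\text{where }R_u=\varphi_j(R^x)^y.
\end{equation}
By freeness, the first equality determines $R_u$. The $P$-conjugacy class of $R_u$ depends only on $R$ and $uP$.

The stable sets that we need are quotients of $U$; such quotients are also used in \cite{Park}.

\begin{lemma}\label{lem:basis}
The $P$-sets $S_i=U/R_i$ are $\F$-stable, and $\omega_{S_1},\dots,\omega_{S_n}$ is a $\Z$-basis of $C(\F)$. Moreover, $S_i^P\neq\varnothing$ if and only if $i=n$.
\end{lemma}

\begin{proof}
The bijections in Proposition \ref{prop:BLO} (i) pass to right $R_i$-orbits. Hence $S_i$ is $\F$-stable, and $\omega_{S_i}\in C(\F)$. A subgroup $R$ fixes $uR_i$ if and only if it fixes $uP$ and $R_u\leq R_i$. As $R_u$ is $\F$-isomorphic to $R$, this gives $\omega_{S_i}(R_l)=0$ for $l>i$. By Proposition \ref{prop:BLO} (ii), some $Q_j$ equals $P$. Then $\varphi_j^{-1}(R_i)\in\Cl_i$ fixes the point $[1,1]R_i$ of the $j$-th component, so $\omega_{S_i}(R_i)=1$. The matrix $(\omega_{S_i}(R_l))_{i,l}$ is thus unitriangular, and the remaining assertions follow.
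\end{proof}

\subsection{Lifting a fusion-stable class}\label{s3.2}

The next statement is \cite[Proposition 3.8]{Huang}. We prove it directly over $\Z$.

\begin{proposition}\label{prop:lift}
Every $\F$-stable element $d\in D_k^\Omega(P)$ lies in $\Psi_P(C(\F))$.
\end{proposition}

\begin{proof}
Choose $f\in C(P)$ with $\Psi_P(f)=d$, and suppose that $f$ is constant on each of $\Cl_1,\dots,\Cl_{i-1}$; for $i=1$ this is no condition. By induction, it suffices to make $f$ constant on $\Cl_i$ by adding an element of
$$
 K=\{g\in\ker\Psi_P\mid g\text{ vanishes on }\Cl_1\cup\dots\cup\Cl_{i-1}\}.
$$
For a morphism $\varphi:Q\to P$ in $\F$, put
$$
 g_\varphi=\Ind_Q^P(\varphi^*f-\Res_Q^Pf).
$$
Proposition \ref{prop:Bouc} gives $\Psi_P(g_\varphi)=\Ten_Q^P(\varphi^*d-\Res_Q^Pd)=0$. The function $\varphi^*f-\Res_Q^Pf$ vanishes at those subgroups of $Q$ which lie in $\Cl_1\cup\dots\cup\Cl_{i-1}$. In \eqref{eq:ind}, the subgroup $Q\cap R^x$ has smaller order than $R$ unless $R^x\leq Q$, in which case $RxQ=xQ$. It follows that $g_\varphi\in K$ and that
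\begin{equation}\label{eq:g}
 g_\varphi(R)=\sum_{\substack{xQ\in P/Q\\ R^x\leq Q}}\big(f(\varphi(R^x))-f(R)\big)
 \qquad\text{for }R\in\Cl_i.
\end{equation}
We add up these functions over two families of morphisms.

First let $g=\sum_jg_{\varphi_j}$, where the $\varphi_j$ are the morphisms defining $U$. By \eqref{eq:Ru} and \eqref{eq:g}, for $R\in\Cl_i$ we have
$$
 g(R)=c-mf(R),\qquad\text{where}\quad c=\sum_{uP\in(U/P)^R}f(R_u),\quad m=|(U/P)^R|.
$$
Neither $c$ nor $m$ depends on $R\in\Cl_i$. Indeed, for $\psi\in\Hom_\F(R,P)$, the map $\theta$ of Proposition \ref{prop:BLO} (i) induces a bijection $(U/P)^R\to(U/P)^{\psi(R)}$, and applying $\theta$ to $Ru=uR_u$ shows that $\psi(R)_{\theta(u)}=R_u$. Since $m\equiv|U/P|\pmod p$, the integer $m$ is prime to $p$.

Next choose, for every $Q\in\Cl_i$, a morphism $\psi_Q:Q\to P$ in $\F$ with image $R_i$, and let $g'=\sum_{Q\in\Cl_i}g_{\psi_Q}$. For $Q,R\in\Cl_i$, the condition $R^x\leq Q$ means that $Q=R^x$, and then $xQ=Rx$. So \eqref{eq:g} expresses $g'(R)$ as a sum with one term $f(R_i)-f(R)$ for each coset $Rx$ in $P$. That is, for $R\in\Cl_i$,
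$$
 g'(R)=c'-m'f(R),\qquad\text{where}\quad m'=|P:R_i|,\quad c'=m'f(R_i).
$$

As $m'$ is a power of $p$, there are integers $a$ and $a'$ with $am+a'm'=1$. Then $ag+a'g'\in K$, and $f+ag+a'g'$ takes the constant value $ac+a'c'$ on $\Cl_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sets}]
Let $d\in D_k^\Omega(P)$ be $\F$-stable. By Proposition \ref{prop:lift} and Lemma \ref{lem:basis}, there are integers $a_i$ such that
$$
 d=\Psi_P\Big(\sum_{i=1}^na_i\,\omega_{S_i}\Big)=\sum_{i=1}^{n-1}a_i\,[\Omega_{S_i}(k)],
$$
and the sets $S_1,\dots,S_{n-1}$ have the required properties.
\end{proof}

\subsection{The resolution}

\begin{lemma}[{cf. \cite[Proposition 3.11]{Huang}}]\label{lem:two-term}
Let $S$ be a nonempty $P$-set, and let $X_S$ be the augmentation $kS\to k$, viewed as a complex in degrees $0$ and $-1$. Then $X_S$ is an endosplit resolution of $\Omega_S(k)$.
\end{lemma}

\begin{proof}
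The homology of $X_S$ is $\Omega_S(k)$ in degree $0$. The complex $X_S\otimes X_S^*$ has the form
$$
 kS\longrightarrow(kS\otimes kS)\oplus k\longrightarrow kS.
$$
Up to sign, the components of the differentials into and out of $kS\otimes kS$ are $s\mapsto\sum_{t\in S}s\otimes t$ and $s\otimes t\mapsto t$. The former has the $kP$-linear retraction $s\otimes t\mapsto\delta_{s,t}\,s$, and the latter has the $kP$-linear section $s\mapsto s\otimes s$. So the first differential is a split monomorphism, the second is a split epimorphism, and the complex is split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Throughout the proof, $\varphi:Q\to P$ is an arbitrary morphism in $\F$.

Let $Y$ be an $\F$-stable endosplit resolution of $V$. Then $\Res_Q^P(Y)$ and ${}_\varphi Y$ are endosplit resolutions of $\Res_Q^P(V)$ and ${}_\varphi V$, with the same noncontractible indecomposable summands of vertex $Q$. By Proposition \ref{prop:summands}, the two modules have the same indecomposable summands of vertex $Q$. Thus (i) implies (ii).

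Now assume that $\F$ is saturated and that $V$ is $\F$-stable. Write $[V]=\sum_ia_i[\Omega_{S_i}(k)]$ as in Theorem \ref{theo:sets}, and put
$$
 X=\bigotimes_iX_{S_i}^{\otimes a_i},
$$
where a negative tensor power stands for the corresponding power of the dual. By Lemma \ref{lem:two-term}, $X$ is an endosplit resolution of a capped endopermutation module of class $[V]$. The cap of this module is $V$, so Proposition \ref{prop:summands} provides a direct summand $Y$ of $X$ which is an endosplit resolution of $V$.

The isomorphisms of $Q$-sets ${}_\varphi S_i\cong\Res_Q^P(S_i)$ give an isomorphism of complexes ${}_\varphi X\cong\Res_Q^P(X)$. Hence $\Res_Q^P(Y)$ and ${}_\varphi Y$ are both isomorphic to direct summands of the single endosplit resolution $\Res_Q^P(X)$. Let $Z$ be a noncontractible indecomposable summand with vertex $Q$ of one of them. By Proposition \ref{prop:summands} and the $\F$-stability of $V$, the other has a noncontractible indecomposable summand $Z'$ with $H_0(Z')\cong H_0(Z)$. Proposition \ref{prop:summands}, applied to $\Res_Q^P(X)$, then gives $Z'\cong Z$. So $\Res_Q^P(Y)$ and ${}_\varphi Y$ have the same noncontractible indecomposable summands with vertex $Q$.

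We match the contractible summands as in \cite[Lemma 3.13]{Huang}. Let $E_l$ be the complex $k\xrightarrow{\rm id}k$ in degrees $l$ and $l-1$, and put
$$
 Y^+=Y\oplus\bigoplus_{l\,:\,Y_l\neq0}E_l.
$$
This complex is homotopy equivalent to $Y$, so it is again an endosplit resolution of $V$. An indecomposable contractible complex of permutation $kQ$-modules has the form $k[Q/T]\xrightarrow{\rm id}k[Q/T]$ for some $T\leq Q$, and has vertex $T$. By the Krull--Schmidt theorem, the contractible indecomposable summands with vertex $Q$ of $\Res_Q^P(Y^+)$, and equally of ${}_\varphi Y^+$, are therefore exactly the $E_l$ with $Y_l\neq0$. Passing from $Y$ to $Y^+$ does not affect the noncontractible indecomposable summands. Hence $Y^+$ is $\F$-stable, and (i) holds.
\end{proof}

\end{document}
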